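\documentclass[english,leqno,10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalheight=24cm,totalwidth=17cm]{geometry}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\cB{{\mathcal B}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\fa{{\mathfrak a}}
\def\a{\alpha}
\def\be{\beta}
\def\sgq{\sigma_q}
\def\Sgq{\Sigma_q}
\def\GL{{\rm GL}}
\def\Galan{{\mathcal G}al(A)}
\def\Galt{\widetilde{{\mathcal G}al(A)}}
\def\Gd{Gal^{\partial}(\cM)}

\title{The Galois $D$-groupoid of a linear $q$-difference system,\\ without curvatures}
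\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di Vizio and Hardouin proved that the solutions of the Malgrange-Granier $D$-groupoid of a linear $q$-difference system that fix the transversals are the analytic points of the parameterized generic Galois group. Their proof depends on the $q$-analogue of the Grothendieck-Katz conjecture. We give a short proof with no arithmetic in it. It rests on a remark of linear algebra: every differential polynomial that vanishes on the iterates of the system is the equation of a $q$-difference submodule. The argument describes all the solutions of the groupoid and is valid for any $q\in\C^*$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In this paper we compare two Galois theories for a linear $q$-difference system
$$
Y(qx)=A(x)Y(x),\qquad A\in\GL_\nu(\C(x)).
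$$
The first one produces the parameterized generic Galois group $\Gd$ of the associated $q$-difference module $\cM$. This differential algebraic group over $\C(x)$, introduced in \cite{DVH12}, is an intrinsic counterpart of the group of Hardouin and Singer \cite{HS08}. The second one is Granier's adaptation \cite{Gra11} of Malgrange's nonlinear theory \cite{Mal01}. It produces a $D$-groupoid $\Galan$, defined by analytic partial differential equations satisfied by the iterates of the map $(x,X)\mapsto(qx,A(x)X)$ of $\P^1\times\C^\nu$.

The main result of Di Vizio and Hardouin in \cite{DVH12}, namely Corollary 4.10 there, says that \emph{the solutions of $\Galan$ that fix the coordinate $x$ are exactly the germs $(x,X)\mapsto(x,\be(x)X)$ such that $\be$ satisfies the differential equations of $\Gd$}. Granier had treated constant systems in \cite{Gra11}. The proof in \cite{DVH12} descends to a finitely generated field and reduces modulo almost all places, where suitable iterates of the system become curvatures. It then uses the fact that the curvatures generate $\Gd$, a consequence of the $q$-analogue of the Grothendieck-Katz conjecture (\cite{DV02}, \cite{DVH22}). The later memoir \cite{DVH22} also goes through curvatures, and we know of no proof that avoids them.

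Here the arithmetic is replaced by one identity. Any differential polynomial in a matrix $T$, with coefficients depending on a source $x$ and a target $\bar x$, can be written $u(\bar x)\rho(T)w(x)$. In this expression $w$ is a vector of a construction of differential linear algebra of $\cM$, $u$ is a linear form, and $\rho(T)$ is the action of $T$ on the construction. Its value on the $k$-th iterate of the system is
$$
\sgq^k\big(u\cdot\Sgq^{-k}w\big).
$$
So it vanishes on all the iterates if and only if $u$ annihilates the submodule generated by $w$, and in that case its restriction to $\bar x=x$ is one of the equations that define $\Gd$.

The passage to analytic equations takes two direct steps: the stabilizer of a submodule is a $D$-groupoid, and the equations of $\Galan$ cut out algebraic sets along the zero section. Besides standard facts of algebraic and analytic geometry, we use Chow's theorem and the two theorems of Malgrange on which the definition of the groupoid rests. No result of \cite{DVH12} is used. The ideas that we borrow are listed in \S\ref{subsec:known}, and the definitions concerning $D$-groupoids are collected in the appendix.

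\section{Parameterized generic Galois groups}
\label{sec:groups}

Fix $q\in\C^*$ and $A\in\GL_\nu(\C(x))$. We write $\sgq f(x)=f(qx)$ and $\partial=x\frac{d}{dx}$. The vector field $\partial$ is regular on the whole of $\P^1$ and is invariant under the homotheties $x\mapsto\a x$, $\a\in\C^*$. The iterates $A_k$, $k\in\Z$, are determined by $A_0=1$ and $A_{k+1}=\sgq^k(A)A_k$. The $q$-difference module of the system is
$$
\cM=\big(\C(x)^\nu,\ \Sgq:w\mapsto A^{-1}\sgq(w)\big).
$$
Let $T$ be a $\nu\times\nu$ matrix of differential indeterminates and let
$$
\cB=\C\big[T,\partial T,\partial^2T,\dots,1/\det T\big].
$$
A \emph{construction} is a $q$-difference module $W$ obtained from $\cM$ by direct sums, tensor products, symmetric and exterior powers, duals and the prolongation functor $F_\partial$. It has a natural basis, which identifies it with some $\C(x)^m$. In this basis $T$ acts through a matrix $\rho_W(T)\in\GL_m(\cB)$. One starts from $\rho_\cM(T)=T$, applies the usual rules for the operations of linear algebra, and sets
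$$
\rho_{F_\partial W}=\begin{pmatrix}\rho_W&\partial\rho_W\\0&\rho_W\end{pmatrix}.
$$
The operator $\Sgq$ of $W$ is $w\mapsto\rho_W(A)^{-1}\sgq(w)$. By induction on $W$, for invertible matrices $\be,\be'$ of meromorphic functions one has
\begin{equation}\label{eq:rho}
\rho_W(\be\be')=\rho_W(\be)\rho_W(\be'),\qquad
\rho_W\big(\be(\a x)\big)=\rho_W(\be)(\a x).
\end{equation}
It follows that $\Sgq^kw=\rho_W(A_k)^{-1}\sgq^k(w)$ for all $k\in\Z$. Replacing $w$ by $\Sgq^{-k}w$, we get
\begin{equation}\label{eq:iterate}
\rho_W(A_k)\,w=\sgq^k\big(\Sgq^{-k}w\big).
\end{equation}
A \emph{submodule} is a $\C(x)$-subspace $N$ of a construction $W$ such that $\Sgq N=N$. We denote by $N^\perp$ the space of row vectors over $\C(x)$ that annihilate $N$.

\begin{defn}[{cf.\ \cite[Definition 1.4]{DVH12}}]\label{defn:group}
The \emph{parameterized generic Galois group} $\Gd$ is the common stabilizer of all the submodules. In other words, it is the differential subgroup of $\GL_\nu$ defined over $\C(x)$ by the equations $u\,\rho_W(T)\,w=0$, for all submodules $N\subset W$, all $w\in N$ and all $u\in N^\perp$.
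\end{defn}

We need a version of this condition in which $x$ is allowed to move.

\begin{defn}\label{defn:compatible}
Let $\a\in\C^*$ and let $\be$ be an invertible $\nu\times\nu$ matrix of meromorphic germs at a point of $\P^1$. The pair $(\a,\be)$ is \emph{compatible} with a submodule $N\subset W$ if
$$
u(\a x)\,\rho_W(\be)(x)\,w(x)=0\qquad\hbox{for all }w\in N,\ u\in N^\perp.
$$
\end{defn}

Thus $\be$ satisfies the equations of $\Gd$ if and only if $(1,\be)$ is compatible with every submodule.

\section{The differential equations of the dynamic}
\label{sec:dynamic}

Let $\cR=\cB[x^{\pm1},\bar x^{\pm1}]$. For $P\in\cR$ and $(\a,\be)$ as above, let $P[\a,\be]$ be the meromorphic germ obtained by substituting $\a x$ for $\bar x$ and $\partial^i\be$ for $\partial^iT$. We set
$$
\fa=\big\{P\in\cR:\ P[q^k,A_k]=0\hbox{ for all }k\in\Z\big\}.
$$

\begin{prop}\label{prop:key}
The elements of $\fa$ are exactly the expressions $u(\bar x)\rho_W(T)w(x)$, where $N\subset W$ is a submodule and $w\in N$, $u\in N^\perp$ have entries in $\C[x^{\pm1}]$.
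\end{prop}

\begin{proof}
The entries of $\partial^iT$ are entries of $\rho_W$ for $W=F_\partial^i\cM$, and $(\det T)^{\pm1}$ is the matrix of $\Lambda^\nu\cM$ or of its dual. Taking tensor products, we see that each monomial in the generators of $\cB$ is an entry of some $\rho_W$. Hence any $P\in\cR$ is a finite sum $\sum_i a_i(\bar x)\,\mu_i\,b_i(x)$, where $a_i,b_i$ are Laurent polynomials and $\mu_i$ is an entry of some $\rho_{W_i}$. With $W=\bigoplus_iW_i$, this reads
$$
P=u(\bar x)\,\rho_W(T)\,w(x),
$$
where the $i$-th blocks of $u$ and $w$ have the single entries $a_i$ and $b_i$, in the positions given by the row and the column of $\mu_i$. For any expression of this form, \eqref{eq:iterate} gives
$$
P[q^k,A_k]=\sgq^k(u)\,\rho_W(A_k)\,w=\sgq^k\big(u\cdot\Sgq^{-k}w\big).
$$
Therefore $P\in\fa$ if and only if $u$ annihilates the $\C(x)$-span of the vectors $\Sgq^kw$, $k\in\Z$. This span is the smallest submodule that contains $w$.
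\end{proof}

Clearing the denominators of $u$ and $w$ in Definitions \ref{defn:group} and \ref{defn:compatible}, we obtain:

\begin{cor}\label{cor:key}
A pair $(\a,\be)$ is compatible with every submodule if and only if $P[\a,\be]=0$ for all $P\in\fa$. In particular each $(q^k,A_k)$ is compatible with every submodule. The group $\Gd$ is defined by the equations obtained by setting $\bar x=x$ in the elements of $\fa$.
\end{cor}

\begin{exa}
Suppose that $q$ is not a root of unity and take the equation $y(qx)=qx\,y(x)$ of the Jacobi Theta function. Then $A_k=q^{k(k+1)/2}x^k$ and $\partial A_k/A_k=k$, so $\partial(\partial T/T)$ and its derivatives lie in $\fa$. Modulo these, any $P\in\cR$ can be written $\sum c_{ijl}(\partial T/T)\,x^{i-j}\bar x^jT^l$ with polynomials $c_{ijl}$, and
$$
P[q^k,A_k]=\sum c_{ijl}(k)\,q^{jk}q^{lk(k+1)/2}x^{i+lk}.
$$
For large $k$, distinct pairs $(i,l)$ give distinct powers of $x$. If $P\in\fa$, we get $\sum_jc_{ijl}(k)q^{jk}=0$ for large $k$, and so all the $c_{ijl}$ vanish. Hence $\Gd$ is defined by $\partial(\partial T/T)=0$, as computed with curvatures in \cite[Proposition 3.1]{DVH12}.
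\end{exa}

\section{The Malgrange-Granier groupoid of a linear system}
\label{sec:groupoid}

We use the notation of the appendix. In particular $M=\P^1\times\C^\nu$, and $\Galt$ is the sub-$D$-groupoid of $\Galan$ that fixes the transversals $\{x\}\times\C^\nu$. A \emph{linear germ} is the germ at a point $(x_0,X_0)\in M$ of a map
$$
g_{\a,\be}:(x,X)\longmapsto(\a x,\be(x)X),\qquad \a\in\C^*,\quad\be\in\GL_\nu(\cO_{\P^1,x_0}).
$$
The point $x_0$ is arbitrary: it may be $0$, $\infty$ or a singularity of $A$.

\begin{thm}\label{thm:main}
For a germ $g$ of local diffeomorphism of $M$, the following are equivalent:
\begin{enumerate}
\item[(1)] $g$ is a solution of $\Galan$;
\item[(2)] $g$ is a linear germ $g_{\a,\be}$, and $(\a,\be)$ is compatible with every submodule;
\item[(3)] $g$ is a linear germ $g_{\a,\be}$, and $P[\a,\be]=0$ for all $P\in\fa$.
\end{enumerate}
\end{thm}

A linear germ fixes the transversals if and only if $\a=1$. So the equivalence of (1) and (2) contains the theorem of Di Vizio and Hardouin \cite[Corollary 4.10]{DVH12}:

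\begin{cor}\label{cor:main}
A germ of local diffeomorphism of $M$ is a solution of $\Galt$ if and only if it has the form $(x,X)\mapsto(x,\be(x)X)$, where $\be$ satisfies the differential equations of $\Gd$.
\end{cor}

The equivalence of (2) and (3) is Corollary \ref{cor:key}. We prove (1)$\Rightarrow$(2) in \S\ref{subsec:upper} and (3)$\Rightarrow$(1) in \S\ref{subsec:lower}.

\subsection{The $D$-groupoid of a submodule}
\label{subsec:upper}

\begin{prop}\label{prop:upper}
For any submodule $N\subset W$, there is a $D$-groupoid on $M$ whose solutions are the linear germs $g_{\a,\be}$ such that $(\a,\be)$ is compatible with $N$.
\end{prop}

By Corollary \ref{cor:key}, the solutions of this $D$-groupoid include the dynamic. Hence they include the solutions of $\Galan$. Since $N$ is arbitrary, the proposition gives (1)$\Rightarrow$(2).

\begin{proof}
Choose $r\geq2$ such that $\rho=\rho_W$ involves only derivatives of order less than $r$. Let $H\subset J_r^*$ be the set of $r$-jets, at all points $(x_0,X_0)$, of the maps
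\begin{equation}\label{eq:affine}
(x,X)\longmapsto\big(\a x,\ \be(x)X+b(x)\big),
\end{equation}
where $\a\in\C^*$, $\be$ and $b$ are holomorphic at $x_0$, $\be(x_0)$ is invertible and $b(x_0)=0$. (The term $b$ is there to make $H$ smooth and closed.) An invertible $r$-jet lies in $H$ if and only if:
\begin{itemize}
\item its component $\bar x$ does not depend on $X$ and is the $r$-jet of a homothety;
\item the derivatives of $\bar X$ of order at least $2$ in $X$ vanish, and $\bar X=\frac{\partial\bar X}{\partial X}X$.
\end{itemize}
An invertible $2$-jet of $\P^1$ is the jet of a unique homography, which depends algebraically on it. So the $r$-jets of homographies form a closed subvariety of $J^*_r(\P^1,\P^1)$ isomorphic to ${\rm PGL}_2\times\P^1$, and those of homotheties form a closed subvariety isomorphic to $\C^*\times\P^1$. Thus $H$ is a closed subvariety of $J_r^*$. Over a standard chart of the source it has the free coordinates $x_0$, $X_0$, $\a$, $\partial^i_x\partial_X\bar X$ for $0\leq i<r$, and $\partial_x^i\bar X$ for $1\leq i\leq r$, subject only to the invertibility of $\a$ and $\partial_X\bar X$. Hence $H$ is smooth over $M$ through the source map, and the scheme $H\times_MH$ of composable pairs is smooth, so reduced.

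The maps \eqref{eq:affine} are stable under composition and inversion, and the linear part of a composite is $\be_2(\a_1x)\be_1(x)$. As $\partial$ is regular on $\P^1$, the formula $\Phi(h)=\rho(\be)(x_0)$ defines a morphism $\Phi:H\to\GL_m$, and \eqref{eq:rho} gives
\begin{equation}\label{eq:Phi}
\Phi(h_2h_1)=\Phi(h_2)\Phi(h_1).
\end{equation}
Since $H$ and $H\times_MH$ are reduced, $H$ is a subgroupoid scheme of $J_r^*$ and \eqref{eq:Phi} is an identity of morphisms.

The subspace $N\subset\C(x)^m$ defines a rational map from $\P^1$ to a Grassmannian of $\C^m$. It extends to a morphism $x\mapsto N_x$ on all of $\P^1$. For $h\in H$, let $s(h),t(h)\in\P^1$ be the first coordinates of its source and its target. Let $H_N\subset H$ be the closed subscheme on which the two morphisms
$$
h\longmapsto\Phi(h)N_{s(h)}\qquad\hbox{and}\qquad h\longmapsto N_{t(h)}
$$
agree. If $h_1,h_2$ are composable points of $H_N$ with values in any $\C$-scheme, then
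$$
\Phi(h_2h_1)N_{s(h_1)}=\Phi(h_2)N_{s(h_2)}=N_{t(h_2)},\qquad
\Phi(h_1^{-1})N_{t(h_1)}=N_{s(h_1)}.
$$
Moreover $H_N$ contains the identity section. So $H_N$ is a closed subgroupoid scheme of $J_r^*$. By Theorem \ref{thm:generate}, there is a $D$-groupoid whose solutions are the germs $g$ such that $j^rg(p)\in H_N$ for all $p$ near the source of $g$.

It remains to identify these germs. If the $r$-jets of $g=(f,F)$ lie in $H$, then $f$ does not depend on $X$ and satisfies $xf'=f$ for $x\neq0,\infty$. Also $F$ is affine in $X$ and $F=\frac{\partial F}{\partial X}X$. So $g$ is a linear germ $g_{\a,\be}$. The jets of a linear germ lie in $H$, and they lie in $H_N$ if and only if $\rho(\be)(x)N_x=N_{\a x}$ for all $x$ near $x_0$. By continuity it is enough to test this outside a finite set. There $N_x$ is spanned by the values at $x$ of a basis of $N$, and $N_{\a x}$ is cut out by the values at $\a x$ of a basis of $N^\perp$. The condition is therefore the compatibility of $(\a,\be)$ with $N$.
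\end{proof}

\subsection{Analytic equations along the zero section}
\label{subsec:lower}

Let $\cI$ be the ideal of $\Galan$. We only use that $\cI$ is differential, that each $\cI_r$ is locally finitely generated, and that the germs of the dynamic are solutions.

For $r\geq1$, consider the affine variety
$$
Z_r=(\C^*)^2\times\GL_\nu(\C)\times{\rm Mat}_\nu(\C)^r,
$$
with coordinates $(x,\bar x,T,\partial T,\dots,\partial^rT)$. Its regular functions are elements of $\cR$. If $\be$ is holomorphic and invertible at $x\in\C^*$, we set
$$
z_{\a,\be}(x)=\big(x,\a x,\be(x),\partial\be(x),\dots,\partial^r\be(x)\big)\in Z_r,
\qquad\hbox{so that }P(z_{\a,\be}(x))=P[\a,\be](x).
$$
Every point of $Z_r$ has this form. The formula
$$
\iota\big(z_{\a,\be}(x)\big)=j^rg_{\a,\be}(x,0)
$$
defines a morphism $\iota:Z_r\to J_r^*$, because $\a=\bar x/x$ and each $d^i/dx^i$ is a polynomial in $\partial$ with coefficients in $\C[x^{-1}]$. Let $V_r$ be the set of points $z=(x,\bar x,\dots)$ of $Z_r$ such that all the equations in the stalk of $\cI_r$ at $((x,0),(\bar x,0))$ vanish at $\iota(z)$.

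\begin{lemma}\label{lemma:chow}
The set $V_r$ is Zariski closed in $Z_r$.
\end{lemma}

\begin{proof}
The entries of $T,\dots,\partial^rT$ and $1/\det T$ embed $Z_r$ as a closed subvariety of $(\C^*)^2\times\C^n$. Let $B$ be the complement of $(\C^*)^2\times\C^n$ in $\P^1\times\P^1\times\P^n$.

Any point of $\P^1\times\P^1$ has a neighborhood $U$ such that finitely many equations $E_1,\dots,E_l$ generate $\cI_r$ at all the points $((x,0),(\bar x,0))$ with $(x,\bar x)\in U$. For $U$ small, each $E_i\circ\iota$ is a finite sum of regular functions on $Z_r$ multiplied by holomorphic functions on $U$. After multiplication by a suitable Laurent monomial in $x,\bar x$, it becomes a polynomial on $\C^n$ with coefficients holomorphic on $U$. Homogenize these polynomials and the equation of $Z_r$. We obtain an analytic subset $\Gamma$ of $U\times\P^n$ such that $\Gamma\smallsetminus B$ is the part of $V_r$ that lies over $U$.

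The closure of $\Gamma\smallsetminus B$ in $U\times\P^n$ is analytic, being the union of the irreducible components of $\Gamma$ not contained in $B$. Hence the closure $\overline{V_r}$ of $V_r$ in $\P^1\times\P^1\times\P^n$ is analytic, and $V_r=\overline{V_r}\smallsetminus B$. By Chow's theorem \cite{Cho49}, a closed analytic subset of a projective variety is algebraic.
\end{proof}

\begin{proof}[Proof of the implication (3)$\Rightarrow$(1) in Theorem \ref{thm:main}]
Let $g=g_{\a,\be}$ be a linear germ at $(x_0,X_0)$ that satisfies (3). It is defined on $\Delta\times\C^\nu$, for a disc $\Delta$ around $x_0$ on which $\be$ is holomorphic and invertible. Fix $x_1\in\Delta\cap\C^*$ and put $p_1=(x_1,0)$.

Let $r\geq1$ and let $P$ be a regular function on $Z_r$ that vanishes on $V_r$. For each $k$, the germ of $g_{q^k,A_k}$ at $(x,0)$ is a solution of $\cI$ for all but finitely many $x$. For those $x$ we have $z_{q^k,A_k}(x)\in V_r$, hence $P[q^k,A_k]=0$. So $P\in\fa$, and (3) gives $P(z_{\a,\be}(x_1))=0$. By Lemma \ref{lemma:chow}, it follows that $z_{\a,\be}(x_1)\in V_r$.

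As $r$ is arbitrary, this means that $E(g)$ vanishes at the point $p_1$ for every $E$ in the stalk of $\cI$ at $(p_1,g(p_1))$. The same applies to all the total derivatives of $E$, since $\cI$ is differential. So the Taylor series of $E(g)$ at $p_1$ is zero, and the germ of $g$ at $p_1$ is a solution of $\cI$.

Finally fix $r$. Each point of $\Delta\times\C^\nu$ has a connected neighborhood $O$ such that finitely many equations $E_i$ generate $\cI_r$ along the graph of $g|_O$. If the holomorphic functions $E_i(g)$ vanish near one point of $O$, they vanish on $O$. Hence the set of points at which the germ of $g$ is a solution of $\cI_r$ is open and closed in $\Delta\times\C^\nu$. It contains $p_1$, so it contains $(x_0,X_0)$.
\end{proof}

\subsection{Comparison with earlier work}
\label{subsec:known}

In \cite{DVH12} the link between the group and the groupoid is made through a differential variety ${\mathcal K}ol(A)$, defined by a minimality condition, and an auxiliary algebraic $D$-groupoid. Neither is needed here. Corollary \ref{cor:key} and the equivalence of (1) and (3) take the place of Theorems 4.4 and 4.9 of that paper. The proof of Theorem 4.4 already observes that a submodule gives equations satisfied by the dynamic. Proposition \ref{prop:key} adds that there are no other equations, and this is what makes the curvatures unnecessary. The device behind it, which writes a function as a matrix coefficient and passes to the span of an orbit, is classical in the theory of algebraic groups and in tannakian duality.

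The idea of restricting to the zero section, algebraizing, and recovering the rest by Taylor expansion comes from \cite[\S5.3]{Mal01} and from \cite[Lemma 4.12 and proof of Theorem 4.9]{DVH12}, where GAGA is applied to sheaves of equations. Solutions depend only on zero sets, so we can work with sets, use Chow's theorem, and expand at a single point. The bound by linear germs and the continuation along transversals are due to Granier (Propositions A.2 and A.5 in her appendix to \cite{DVH12}); both are proved again above in the form we need.

For the algebraic version of Malgrange's theory, Casale and Davy \cite{CD20} show that the Galois groupoid of a dominant rational map is the Zariski closure of the jets of its iterates. They also remark, without a precise statement, that in the linear case it is an analogue of the intrinsic differential Galois group.

Like \cite[Corollary 4.10]{DVH12}, Corollary \ref{cor:main} is a statement about solutions and not about the defining ideal of $\Galt$. The description of $\Gd$ by curvatures \cite[Theorem 2.4]{DVH12} is a separate arithmetic theorem, which we neither use nor reprove.

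\appendix

\section{The Galois $D$-groupoid: definitions and quoted results}

We follow \cite{Mal01}, in the setting of \cite{Gra11} and of Granier's appendix to \cite{DVH12}.

Let $M=\P^1\times\C^\nu$, and let $J_r^*=J_r^*(M,M)$ be the variety of $r$-jets of local diffeomorphisms of $M$. It is an algebraic groupoid over $M$, affine over $M\times M$. We write $(x,X)$ for the source of a jet, $(\bar x,\bar X)$ for its target, and $j^rg(p)$ for the $r$-jet of $g$ at $p$. An \emph{equation} of order at most $r$ is a function which is locally holomorphic in the source and the target, and polynomial in the derivatives of order at most $r$ and in the inverse of the Jacobian. These equations form a sheaf of rings $\cO_r$ on $M\times M$. For an equation $E$ and a local diffeomorphism $g$, we write $E(g)$ for the function $p\mapsto E(j^rg(p))$. The union $\cO_\infty$ of the $\cO_r$ carries the total derivatives, which correspond to differentiating $E(g)$ with respect to the coordinates of $p$.

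An ideal $\cI\subset\cO_\infty$ is \emph{differential} if it is stable under the total derivatives. It is \emph{pseudo-coherent} if each $\cI_r=\cI\cap\cO_r$ is coherent, that is, locally finitely generated. A germ $g$ at $p$ is a \emph{solution} of an ideal if $E(g)$ is the zero germ for every $E$ in the stalk at $(p,g(p))$. Adjoining total derivatives or passing to the radical does not change the solutions.

Let $c$ and $i$ denote the composition and the inversion of jets. For an ideal $\cI_r\subset\cO_r$, consider the conditions:
\begin{enumerate}
\item[(i)] the germs of the identity are solutions of $\cI_r$;
\item[(ii)] $c^*\cI_r\subset\cI_r\otimes\cO_r+\cO_r\otimes\cI_r$;
\item[(iii)] $i^*\cI_r\subset\cI_r$.
\end{enumerate}
A \emph{$D$-groupoid} is given by a reduced, pseudo-coherent, differential ideal $\cI$ that satisfies (i) and (iii), and satisfies (ii) in the following weaker sense. For each relatively compact open set $U\subset M$ there is a closed analytic subset $Z\subset U$ of positive codimension such that (ii) holds over $(U\smallsetminus Z)^2$ for all large $r$.

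\begin{thm}[{\cite[Th\'eor\`eme 4.4.1]{Mal01}}]\label{thm:generate}
If a coherent ideal $\cI_r\subset\cO_r$ satisfies {\rm(i)}, {\rm(ii)} and {\rm(iii)}, then the reduced differential ideal that it generates defines a $D$-groupoid.
\end{thm}

This applies to the ideal generated by the algebraic equations of a closed subgroupoid scheme $H$ of $J_r^*$. Indeed the three conditions say that the identity section, the composition on $H\times_MH$ and the inversion on $H$ factor through $H$. The solutions of the resulting $D$-groupoid are the germs whose $r$-jets at all nearby points lie in $H$.

\begin{thm}[{\cite[Th\'eor\`eme 4.5.1]{Mal01}}]
The radical of the sum of the ideals of any family of $D$-groupoids defines a $D$-groupoid, called their intersection. Its solutions are the common solutions of the members of the family.
\end{thm}

The \emph{dynamic} of $Y(qx)=A(x)Y(x)$ is the groupoid generated by the germs of $(x,X)\mapsto(qx,A(x)X)$ at the points where this map is defined and invertible. Its elements are germs of the maps $(x,X)\mapsto(q^kx,A_k(x)X)$, $k\in\Z$. For each $k$, it contains these germs at all points $(x,X)$ with $x$ outside a finite set.

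\begin{defn}
The \emph{Galois $D$-groupoid} $\Galan$ is the intersection of all the $D$-groupoids whose solutions contain the dynamic. The $D$-groupoid $\Galt$ is the intersection of $\Galan$ with the $D$-groupoid generated by the equation $\bar x=x$.
\end{defn}

\end{document}
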